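\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\tuple}[1]{\vec{#1}}
\newcommand{\sub}{\subseteq}
\newcommand{\FO}{{\rm FO}}
\newcommand{\inclogic}{\FO(\subseteq)}
\newcommand{\inc}[1]{\FO(\subseteq)({#1}\mbox{\rm-inc})}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\EDGE}{{\rm EDGE}_k}
\newcommand{\Reach}{[{\rm TC}_{\tuple x,\tuple y}\,\EDGE](\tuple b,\tuple c)}
\newcommand{\row}[1]{{\rm row}(#1)}
\newcommand{\mi}[1]{{\rm mid}(#1)}
\newcommand{\Up}[1]{{\rm up}(#1)}
\newcommand{\Down}[1]{{\rm down}(#1)}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{A short proof of the arity hierarchy in inclusion logic with lax semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give an elementary proof of Hannula's theorem that, under lax team semantics, inclusion atoms of arity $k$ are more expressive than those of arity $k-1$, already on finite graphs. The original proof rests on graphs that Grohe obtained by Hrushovski's method of extending partial isomorphisms. We replace them by an explicit parity construction. The lower bound then comes down to the fact that $k-1$ elements cannot block a row of $k$ nodes.
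\end{abstract}

\section{Introduction}

This article concerns the arity fragments of inclusion logic $\inclogic$ \cite{galliani12}. Like dependence logic \cite{vaananen07}, inclusion logic is evaluated on sets of assignments, called teams \cite{hodges97}. Its characteristic atom
$$\tuple x\sub\tuple y$$
requires every value that $\tuple x$ takes in the team to be a value of $\tuple y$ as well. Under the lax semantics, its sentences have the same expressive power as those of positive greatest fixed point logic \cite{gallhella13}.

Let $\inc{k}$ be the fragment whose inclusion atoms compare tuples of length at most $k$. The main theorem of Hannula \cite{hannula14} states that
$$\inc{k-1}<\inc{k}\qquad\text{for every }k\geq 2,$$
and that a non-reachability property of finite graphs witnesses the separation. We give a short proof of this theorem, for the same property and the same signature. (The other result of \cite{hannula14}, that one universal quantifier suffices, is independent of this one and is not treated here.)

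The arity hierarchies of dependence and independence logic are also strict \cite{durand12,galhankon13}. Those results go through existential second-order logic and Ajtai's theorem \cite{ajtai83}, and they need relation symbols of growing arity. So although $\inc{k}$ is contained in $k$-ary existential second-order logic \cite{ronnholm15}, this route does not give a hierarchy on graphs. For further work on inclusion logic of bounded arity, see \cite{hoelzel19}. The proof in \cite{hannula14} has two substantial parts.
\begin{itemize}
\item It quotes a theorem of Grohe \cite{grohe96}, the core of the arity hierarchies for fixed point logics. This theorem, proved by a method of Hrushovski \cite{hrushovski92}, supplies layered graphs in which a certain global automorphism can be imitated on any $k-1$ vertices by a local one.
\item It closes a team under a group of local automorphisms and applies the global automorphism to a part of each assignment. A case analysis shows that inclusion atoms survive this operation.
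\end{itemize}
Our proof needs neither Grohe's theorem nor the case analysis. We write down two graphs that differ by one parity defect, and show that the defect can be moved from one row to another without disturbing $k-1$ given vertices. This one lemma handles both the quantifiers and the inclusion atoms. The only facts used without proof are flatness and locality.

Several ingredients are borrowed. Our graphs are a variant of those of Cai, F\"urer and Immerman \cite{cfi92}. The gadgets are the ones that F\"urer \cite{furer01} used on long narrow grids, presented by edge subsets as in \cite{roberson22}. Moving a defect along an unoccupied path is the standard way to use such graphs; see e.g.\ \cite{dawar07}. The separating property comes from \cite{grohe96}, and its definition in $\inc{k}$ from \cite{galliani12}. From \cite{hannula14} we keep the plan of transferring teams with the help of an unoccupied row, found by the usual halving strategy. Taking all images of a team under a family of maps also occurs in \cite{gallhella13}. What we add is the observation that parity graphs of width $k$ separate arity $k$ from arity $k-1$, and the short transfer argument that they allow.

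\section{Preliminaries}

\subsection{Notation}

Models $\M,\A,\B,\ldots$ have domains $M,A,B,\ldots$. Graphs are undirected and have no loops. Juxtaposition denotes concatenation of tuples, $\emptyset$ also denotes the empty tuple, and functions act on tuples entry by entry. For a set $F$ of functions we put $F(\tuple a):=\{f(\tuple a)\mid f\in F\}$. Symmetric difference is written $\sd$.

\subsection{Inclusion Logic}

Formulae of $\inclogic$ are built by $\wedge,\vee,\exists,\forall$ from first-order literals and atoms $\tuple y\sub\tuple z$, where $\tuple y$ and $\tuple z$ are tuples of variables of equal length. This length is the \emph{arity} of the atom. A negated first-order formula stands for its negation normal form. A \emph{team} $X$ of $\M$ is a set of assignments into $M$ with a common finite domain. We write $X(\tuple y):=\{s(\tuple y)\mid s\in X\}$.

\begin{definition}[Lax semantics]
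The relation $\M\models_X\phi$ is given by the following clauses.
\begin{itemize}
\item For a literal $\alpha$, $\M\models_X\alpha$ iff every $s\in X$ satisfies $\alpha$ in Tarski's sense.
\item $\M\models_X\tuple y\sub\tuple z$ iff $X(\tuple y)\sub X(\tuple z)$.
\item $\M\models_X\phi\wedge\psi$ iff $\M\models_X\phi$ and $\M\models_X\psi$.
\item $\M\models_X\phi\vee\psi$ iff $X=Y\cup Z$ for some $Y,Z$ with $\M\models_Y\phi$ and $\M\models_Z\psi$.
\item $\M\models_X\exists x\,\phi$ iff there are non-empty sets $H(s)\sub M$, for $s\in X$, such that the team $\{s(a/x)\mid s\in X,\ a\in H(s)\}$ satisfies $\phi$.
\item $\M\models_X\forall x\,\phi$ iff the team $\{s(a/x)\mid s\in X,\ a\in M\}$ satisfies $\phi$.
\end{itemize}
For a sentence $\phi$, $\M\models\phi$ means $\M\models_{\{\emptyset\}}\phi$.
\end{definition}

We use two basic properties, both proved by structural induction \cite{vaananen07,galliani12}.
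\begin{itemize}
\item \emph{Flatness.} A team satisfies a first-order formula iff each of its assignments does so in Tarski's sense.
\item \emph{Locality.} A team satisfies $\phi$ iff its restriction to the free variables of $\phi$ does.
\end{itemize}
By locality, bound variables can be renamed just as in first-order logic.

\section{The Arity Hierarchy in Inclusion Logic}

Subsection \ref{sub1} states the theorem and introduces the separating property. The graphs are constructed in Subsection \ref{sub2}, and the lower bound is proved in Subsection \ref{sub3}.

\subsection{Syntactical Fragments}\label{sub1}

\begin{definition}
$\inc{k}$ consists of the $\inclogic$ formulae all of whose inclusion atoms have arity at most $k$. We write $\mathcal L<\mathcal L'$ if every sentence of $\mathcal L$ is equivalent to a sentence of $\mathcal L'$, but not conversely.
\end{definition}

\begin{theorem}[\cite{hannula14}]\label{hierarchy}
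$\inc{k-1}<\inc{k}$ for every $k\geq 2$, already on finite graphs with constants.
\end{theorem}

Fix $k\geq2$, and let $\tau$ consist of a binary relation symbol $E$ and constants $\tuple b=b_1\ldots b_k$ and $\tuple c=c_1\ldots c_k$. As in \cite{grohe96,hannula14}, two $k$-tuples are joined when together they form a $2k$-clique:
$$\EDGE(\tuple x,\tuple y):=\bigwedge_{p,q}E(x_p,y_q)\wedge\bigwedge_{p\neq q}\big(E(x_p,x_q)\wedge E(y_p,y_q)\big).$$
The formula $\Reach$ says that some $\EDGE$-path, possibly of length $0$, leads from $\tuple b$ to $\tuple c$. Its negation is the separating property. We include the known upper bound for completeness.

\begin{lemma}[\cite{galliani12}]\label{upper}
$\neg\Reach$ is defined by the $\inc{k}$ sentence
$$\exists\tuple u\,\exists\tuple x\,\Big(\tuple u=\tuple b\wedge\tuple u\sub\tuple x\wedge\tuple x\neq\tuple c\wedge\forall\tuple y\,\big(\neg\EDGE(\tuple x,\tuple y)\vee\tuple y\sub\tuple x\big)\Big).$$
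\end{lemma}
\begin{proof}
Suppose the sentence is true, and let $X$ be the non-empty team produced by the existential quantifiers. Then $X(\tuple x)$ contains $\tuple b$ but not $\tuple c$. It is closed under $\EDGE$-steps, because an assignment satisfying $\EDGE(\tuple x,\tuple y)$ must go to the right disjunct. So $\tuple c$ is not reachable from $\tuple b$.

Conversely, suppose the set $R$ of tuples reachable from $\tuple b$ omits $\tuple c$. Choose $X$ with $X(\tuple u\tuple x)=\{\tuple b\}\times R$. After $\tuple y$ is quantified, send the assignments with $s(\tuple y)\in R$ to the right disjunct. There both $\tuple x$ and $\tuple y$ range over exactly $R$. The remaining assignments satisfy $\neg\EDGE(\tuple x,\tuple y)$. \qed
\end{proof}

\subsection{Construction of the Graphs}\label{sub2}

Let $n\geq2$. A \emph{node} is a pair $(i,p)$ with $0\leq i\leq n$ and $1\leq p\leq k$, and its \emph{row} is $i$. A \emph{link} is any unordered pair of nodes from consecutive rows. Let $L(v)$ be the set of links that contain the node $v$.

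We first define an ambient graph $\G$. Its vertices are the pairs $(v,S)$, where $v$ is a node and $S\sub L(v)$. Such a vertex lies \emph{over} $v$, belongs to the row of $v$, and has \emph{label} $S$. Vertices $(u,S)$ and $(v,T)$ are adjacent iff
$$u\neq v,\qquad|\row u-\row v|\leq1,\qquad\text{and}\qquad\{u,v\}\notin S\sd T.$$
Thus vertices over different nodes of one row are always adjacent. Vertices in consecutive rows are adjacent iff their labels agree on the link between their nodes. The constants are interpreted by $b_p:=((0,p),\emptyset)$ and $c_p:=((n,p),\emptyset)$.

We work with the following induced substructures of $\G$.
\begin{itemize}
\item $\B$ consists of the vertices $(v,S)$ with $|S|$ even.
\item For $0<i<n$, $\A_i$ consists of the vertices $(v,S)$ such that $|S|$ is odd if $v=(i,1)$, and even otherwise.
\end{itemize}
So $\A_i$ has a parity defect in row $i$, and \emph{$\A_i$ and $\B$ coincide outside row $i$}. Put $\A:=\A_1$. The first lemma shows that $k$-tuples detect the defect.

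\begin{lemma}\label{detect}
$\Reach$ is true in $\B$ and false in $\A$.
\end{lemma}
\begin{proof}
In $\B$, the vertices with empty label, taken row by row, form an $\EDGE$-path from $\tuple b$ to $\tuple c$.

Suppose that $\A$ contains such a path. Call a $k$-tuple \emph{full} if it has one entry over each node of some row. If $\tuple a$ is full in row $i$ and $\EDGE(\tuple a,\tuple a')$ holds, then the entries of $\tuple a'$ lie in rows $i\pm1$, since vertices over the same node are not adjacent. Being pairwise adjacent, they lie over distinct nodes of just one of these rows. As $\tuple b$ is full, all tuples on the path are full, and each step goes one row up or down.

For a full tuple $\tuple a$ in row $i$, divide the links in its labels into the set $\Up{\tuple a}$ of those that meet row $i+1$ and the set $\Down{\tuple a}$ of those that meet row $i-1$. The $k$ labels are pairwise disjoint, so
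$$|\Down{\tuple a}|+|\Up{\tuple a}|\text{ is odd}\iff i=1.$$
If $\tuple a$ and $\tuple a'$ are the lower and the upper end of a step, then $\Up{\tuple a}=\Down{\tuple a'}$ by the definition of adjacency. Hence the parity of $|\Up{\cdot}|$ changes precisely at the steps between rows $0$ and $1$. A path from row $0$ to row $n$ has an odd number of such steps. This contradicts $\Up{\tuple b}=\Up{\tuple c}=\emptyset$. \qed
\end{proof}

The second lemma shows that the defect can be moved past fewer than $k$ vertices. Let $F_i$ be the set of all row-preserving $\tau$-isomorphisms $\A\to\A_i$.

\begin{lemma}\label{move}
Let $0<i,j<n$. If a tuple $\tuple a$ from $A$ has no entry in row $i$ or row $j$, and fewer than $k$ entries strictly between these rows, then $F_i(\tuple a)=F_j(\tuple a)$.
\end{lemma}
\begin{proof}
Assume $i\neq j$ and let $f\in F_i$. In each row strictly between $i$ and $j$, choose one of the $k$ nodes over which no entry of $f(\tuple a)$ lies. Together with $(i,1)$ and $(j,1)$, the chosen nodes form a path. Let $W$ be the set of its links, and define
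$$h(v,S):=\big(v,\ S\sd(W\cap L(v))\big).$$
This is a row-preserving involution of $G$. It preserves adjacency, since each link is toggled at both of its ends or at neither. It fixes all vertices over nodes off the path, in particular the constants and the entries of $f(\tuple a)$. Finally, $|W\cap L(v)|$ is odd exactly when $v$ is $(i,1)$ or $(j,1)$, so $h$ maps $\A_i$ onto $\A_j$.

Thus $h\circ f\in F_j$ and $h(f(\tuple a))=f(\tuple a)$. This gives $F_i(\tuple a)\sub F_j(\tuple a)$, and the other inclusion is symmetric. \qed
\end{proof}

Since $F_1$ contains the identity, the case of the empty tuple shows that every $F_i$ is non-empty.

\subsection{Strictness of the Arity Hierarchy}\label{sub3}

\begin{lemma}\label{transfer}
Let $\phi$ be a $\tau$-sentence of $\inc{k-1}$ of quantifier rank $m$, and construct $\A$ and $\B$ with $n=2^{m+1}$. If $\A\models\phi$, then $\B\models\phi$.
\end{lemma}

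In outline, we choose for each assignment $s$ a row $\mi s$ that it does not occupy. We move the defect to that row in all possible ways, which turns $s$ into a set of assignments into $\B$. An induction shows that this preserves satisfaction.

\begin{proof}
Rename the bound variables so that a quantifier in the scope of exactly $l$ others binds $x_{l+1}$. A subformula in the scope of $l$ quantifiers is then evaluated on assignments to $x_1,\ldots,x_l$, which we identify with $l$-tuples.

\medskip\noindent\emph{Choosing the row.}
Start in the middle and step away from each new element, halving the step each time. That is, let $\mi\emptyset:=2^m$, and for $s\in G^l$, $l<m$, and $a\in G$ let
$$\mi{sa}:=\begin{cases}\mi s+2^{m-l-1}&\text{if }\row a\leq\mi s,\\ \mi s-2^{m-l-1}&\text{otherwise.}\end{cases}$$
The steps add up to less than $2^m$, so $0<\mi s<n$ always. Moreover,
\begin{equation}\label{far}
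|\row a-\mi s|\geq2^{m-l}\qquad\text{for every entry $a$ of $s\in G^l$, $l\leq m$.}
\end{equation}
This follows by induction on $l$: a step of length $2^{m-l-1}$ leads away from the new entry, and it leaves a distance of at least $2^{m-l}-2^{m-l-1}$ to the old ones.

\medskip\noindent\emph{Transferring teams.}
For $s\in A^l$ and $X\sub A^l$, where $l\leq m$, put
$$s^*:=F_{\mi s}(s)\qquad\text{and}\qquad X^*:=\bigcup_{s\in X}s^*.$$
By \eqref{far}, the tuples in $s^*$ avoid row $\mi s$, so $X^*\sub B^l$. If $l<m$ and $a\in G$, then \eqref{far} also shows that $s$ has no entry in the rows from $\mi s$ to $\mi{sa}$ inclusive. Lemma \ref{move} therefore gives
\begin{equation}\label{step}
s^*=F_{\mi{sa}}(s).
\end{equation}

\medskip\noindent\emph{The induction.}
We show that, for every subformula $\psi$ of $\phi$ in the scope of $l$ quantifiers and every $X\sub A^l$,
$$\A\models_X\psi\quad\Longrightarrow\quad\B\models_{X^*}\psi.$$
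As $\{\emptyset\}^*=\{\emptyset\}$, this proves the lemma. Assume $\A\models_X\psi$.
\begin{itemize}
\item Let $\psi$ be a literal. Take $s\in X$ and $f\in F_i$, where $i=\mi s$. As $f$ is an isomorphism, $f(s)$ satisfies $\psi$ in $\A_i$. The constants and the entries of $f(s)$ lie outside row $i$, so $f(s)$ satisfies $\psi$ in $\B$ too.

\item Let $\psi$ be $\tuple y\sub\tuple z$. Given $s\in X$, take $s'\in X$ with $s(\tuple y)=s'(\tuple z)=:\tuple a$. The tuple $\tuple a$ has fewer than $k$ entries, and by \eqref{far} it avoids both row $\mi s$ and row $\mi{s'}$. By Lemma \ref{move},
$$s^*(\tuple y)=F_{\mi s}(\tuple a)=F_{\mi{s'}}(\tuple a)=(s')^*(\tuple z)\sub X^*(\tuple z).$$
Hence $X^*(\tuple y)\sub X^*(\tuple z)$.

\item Conjunction is immediate, and disjunction follows from $(Y\cup Z)^*=Y^*\cup Z^*$.

\item Let $\psi$ be $\exists x_{l+1}\theta$. The lax clause says that $\A\models_Y\theta$ for some $Y\sub A^{l+1}$ whose projection to the first $l$ coordinates is $X$. By \eqref{step}, the projection of each $(sa)^*$ is $s^*$, so the projection of $Y^*$ is $X^*$. By induction $\B\models_{Y^*}\theta$, whence $\B\models_{X^*}\psi$.

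\item Let $\psi$ be $\forall x_{l+1}\theta$. By induction it suffices to show $(X\times A)^*=X^*\times B$. The inclusion $\sub$ follows by projecting as in the previous case. For the converse, let $s\in X$, $t\in s^*$ and $d\in B$, and put $j:=\mi{sd}$. By \eqref{step}, $t=f(s)$ for some $f\in F_j$. By \eqref{far}, $d$ lies outside row $j$, so it belongs to $\A_j$. The vertex $a:=f^{-1}(d)$ has the same row as $d$, so $\mi{sa}=j$. Hence $td=f(sa)\in(sa)^*$. \qed
\end{itemize}
\end{proof}

\begin{proof}[Theorem \ref{hierarchy}]
Clearly $\inc{k-1}$ is contained in $\inc k$, and by Lemma \ref{upper} the latter defines $\neg\Reach$. Suppose a sentence $\phi$ of $\inc{k-1}$, of quantifier rank $m$, defined this property on finite graphs. Take $n=2^{m+1}$. By Lemma \ref{detect}, $\phi$ is true in $\A$ and false in $\B$, contrary to Lemma \ref{transfer}. \qed
\end{proof}

\begin{remark}
The constants can be dispensed with, so that the signature $\{E\}$ serves for all $k$. In each of our graphs, attach one new leaf to every $b_p$ and two to every $c_p$, and place each leaf in the row of its neighbour. The leaves lie in no $2k$-clique, and $h$ extends to them as the identity, so Lemmas \ref{detect}--\ref{transfer} remain valid. Every old vertex has at least $2^{k-1}\geq2$ neighbours in its own row. Hence there are first-order $\{E\}$-formulae $\beta$ and $\gamma$ which, in these graphs, define the reorderings of $\tuple b$ and of $\tuple c$, respectively.

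In Lemma \ref{upper}, replace $\tuple u=\tuple b$ by $\beta(\tuple u)$ and $\tuple x\neq\tuple c$ by $\neg\gamma(\tuple x)$. By the same proof, the new sentence says that some $\beta$-tuple reaches no $\gamma$-tuple. Since $\EDGE$ ignores the order within each tuple, this sentence is true in $\A$ and false in $\B$ for every $n$. By Lemma \ref{transfer} it has no equivalent in $\inc{k-1}$.
\end{remark}

\section{Conclusion}

The strictness of the arity hierarchy of inclusion logic follows from two properties of a strip of width $k$. A $k$-tuple can cover a row and so carry a parity along the strip (Lemma \ref{detect}), whereas a shorter tuple always leaves a path open (Lemma \ref{move}). The resulting graphs are explicit: at most $k\,2^{2k-1}(2^{m+1}+1)$ vertices suffice against all $\inc{k-1}$ sentences of quantifier rank $m$.

Like the original proof, ours depends on the symmetries of the graphs. It therefore does not address the question, raised in \cite{hannula14}, of what happens to the hierarchy on finite ordered models.

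\begin{thebibliography}{10}

\bibitem{ajtai83}
Mikl\'os Ajtai.
\newblock {$\Sigma^1_1$}-formulae on finite structures.
\newblock {\em Ann. Pure Appl. Logic}, 24(1):1--48, 1983.

\bibitem{cfi92}
Jin-Yi Cai, Martin F\"urer, and Neil Immerman.
\newblock An optimal lower bound on the number of variables for graph identification.
\newblock {\em Combinatorica}, 12(4):389--410, 1992.

\bibitem{dawar07}
Anuj Dawar and David Richerby.
\newblock The power of counting logics on restricted classes of finite structures.
\newblock In {\em CSL 2007}, volume 4646 of {\em LNCS}, pages 84--98. Springer, 2007.

\bibitem{durand12}
Arnaud Durand and Juha Kontinen.
\newblock Hierarchies in dependence logic.
\newblock {\em ACM Trans. Comput. Logic}, 13(4):31, 2012.

\bibitem{furer01}
Martin F\"urer.
\newblock Weisfeiler-Lehman refinement requires at least a linear number of iterations.
\newblock In {\em ICALP 2001}, volume 2076 of {\em LNCS}, pages 322--333. Springer, 2001.

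\bibitem{galliani12}
Pietro Galliani.
\newblock Inclusion and exclusion dependencies in team semantics: On some logics of imperfect information.
\newblock {\em Ann. Pure Appl. Logic}, 163(1):68--84, 2012.

\bibitem{galhankon13}
Pietro Galliani, Miika Hannula, and Juha Kontinen.
\newblock Hierarchies in independence logic.
\newblock In {\em CSL 2013}, volume~23 of {\em LIPIcs}, pages 263--280, 2013.

\bibitem{gallhella13}
Pietro Galliani and Lauri Hella.
\newblock Inclusion logic and fixed point logic.
\newblock In {\em CSL 2013}, volume~23 of {\em LIPIcs}, pages 281--295, 2013.

\bibitem{grohe96}
Martin Grohe.
\newblock Arity hierarchies.
\newblock {\em Ann. Pure Appl. Logic}, 82(2):103--163, 1996.

\bibitem{hannula14}
Miika Hannula.
\newblock Hierarchies in inclusion logic with lax semantics.
\newblock arXiv:1401.3235, 2014.

\bibitem{hodges97}
Wilfrid Hodges.
\newblock Compositional semantics for a language of imperfect information.
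\newblock {\em Logic Journal of the IGPL}, 5(4):539--563, 1997.

\bibitem{hoelzel19}
Matthias Hoelzel.
\newblock {\em Fragments of Existential Second-Order Logic and Logics with Team Semantics}.
\newblock PhD thesis, RWTH Aachen University, 2019.

\bibitem{hrushovski92}
Ehud Hrushovski.
\newblock Extending partial isomorphisms of graphs.
\newblock {\em Combinatorica}, 12(4):411--416, 1992.

\bibitem{roberson22}
David~E. Roberson.
\newblock Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree.
\newblock arXiv:2206.10321, 2022.

\bibitem{ronnholm15}
Raine R\"onnholm.
\newblock Capturing $k$-ary existential second order logic with $k$-ary inclusion-exclusion logic.
\newblock arXiv:1502.05632, 2015.

\bibitem{vaananen07}
Jouko V\"a\"an\"anen.
\newblock {\em Dependence Logic}.
\newblock Cambridge University Press, 2007.

\end{thebibliography}
\end{document}
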